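\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HH}{\mathbb H}
\newcommand{\Isom}{\operatorname{Isom}}

\title[An elementary proof of noncoherence]
{An elementary proof of the noncoherence of some lattices in $\Isom(\HH^n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kapovich, Potyagailo and Vinberg showed that $O(f,\Z)$ is noncoherent whenever
$f$ is a rational quadratic form of signature $(n,1)$, $n\ge4$, representing
$-x_0^2+x_1^2+x_2^2+x_3^2$. We give a short self-contained proof, which uses
only linear algebra and the elementary theory of group presentations.
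\end{abstract}

\maketitle

\section{Introduction}

This note gives an elementary proof that many arithmetic groups of isometries of
the hyperbolic space $\HH^n$, $n\ge4$, are \emph{noncoherent}, that is, contain
finitely generated subgroups which have no finite presentation. By a theorem of
Scott \cite{Sc}, this cannot happen in dimension $3$. In dimension $4$,
noncoherent discrete groups were found by Kapovich and Potyagailo \cite{KP}, and
a noncoherent uniform lattice by Bowditch and Mess \cite{BM}.

A rational quadratic form $f$ \emph{represents} a nonsingular rational form $g$
if the restriction of $f$ to some rational subspace is isometric to $g$ over
$\Q$. Put
\[
q_3=-x_0^2+x_1^2+x_2^2+x_3^2 .
\]
We reprove the main theorem of Kapovich, Potyagailo and Vinberg \cite{KPV}:

\begin{thmA}\label{A}
Let $f$ be a rational quadratic form of signature $(n,1)$, where $n\ge4$. If $f$
represents $q_3$, then $O(f,\Z)$ is noncoherent.
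\end{thmA}

The proof occupies Sections \ref{prelim} and \ref{main}, and the references given
there serve only as attribution. In Section \ref{fib} we feed Agol's virtual
fibration theorem \cite{Ag} into the same argument. This recovers the following
result, which is known from \cite{KPV} and \cite{Ag}; see the introduction of
\cite{Ka}.

\begin{thmA}\label{B}
If $n\ge4$, then no nonuniform arithmetic lattice in $\Isom(\HH^n)$ is coherent.
\end{thmA}

The original proof of Theorem \ref{A} embeds a group from \cite{KP} in $O(f,\Z)$.
It quotes the noncoherence of that group, and it uses the fibration of the
complement of the Borromean rings. More recent approaches to noncoherence go
through Morse theory on cube complexes \cite{JNW,IMM}, or through residually
finite rationally solvable groups and $L^2$--Betti numbers \cite{Ki,AS,FLS}.

We keep the configuration of \cite{KP,KPV}. It consists of a fiber group $N$
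acting on $\HH^3\subset\HH^n$ and two commuting reflections in hyperplanes
asymptotic to $\HH^3$ at two cusps. What is new, as far as we know, is the way
the group they generate is analyzed. We look at all the $N$--translates of the
two hyperplanes at once. Their unit normals have the form $p+e$, where $p$ is a
primitive isotropic integral vector and $e$ is a fixed unit normal to $\HH^3$.
For two different normals,
\[
(p+e,\,p'+e)=(p,p')+1\in\{0,-1,-2,\dots\},
\]
simply because $(p,p')$ is a negative integer. So the reflections generate a
right-angled Coxeter group $W$, and the whole group is $W\rtimes N$. The
generators of $W$ fall into at most two $N$--orbits, while its commutation
relations fall into infinitely many, and this rules out a finite presentation.
No combination theorem or homology is involved. A short computation with six
reflections supplies $N$, so no $3$--manifold topology is needed either.

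\section{Preliminaries}\label{prelim}

\noindent\textbf{Notation.}
All vector spaces are finite-dimensional over $\Q$, and $(\cdot\,,\cdot)$ is the
symmetric bilinear form with $(v,v)=f(v)$, where $f$ is the quadratic form under
discussion. In signature $(n,1)$ the nonzero vectors with $(v,v)\le0$ form two
opposite convex cones. We choose one and call its elements \emph{future} vectors.
Two future vectors satisfy $(v,v')<0$ unless they are isotropic and proportional.
A reflection in a vector $u$ with $(u,u)>0$ preserves the future cone.

\subsection{Arithmetic groups}\label{ar}

A \emph{$\Z$--lattice} in $V$ is a finitely generated subgroup which spans $V$.
If a group $G\subset GL(V)$ preserves a $\Z$--lattice $M$, then the stabilizer in
$G$ of any other $\Z$--lattice $M'$ has finite index. Indeed,
$dM\subset M'\subset d^{-1}M$ for some integer $d>0$, and $G$ permutes the
finitely many groups lying between $dM$ and $d^{-1}M$.

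A group and a subgroup of finite index are simultaneously finitely generated, and
simultaneously finitely presented. Hence $O(f,\Z)$ is noncoherent as soon as some
finitely generated, not finitely presented group of isometries of $f$ preserves
some $\Z$--lattice.

\subsection{Right-angled reflection groups}

Call a set of vectors $\Phi\subset V$, finite or infinite, \emph{right-angled} if
\[
(u,u)=1\quad\text{and}\quad (u,u')\in\{0,-1,-2,\dots\}
\qquad\text{for all } u,u'\in\Phi,\ u\ne u'.
\]
The abstract group
\[
W(\Phi)=\big\langle\, r_u\ (u\in\Phi)\ \big|\ r_u^2=1,\
[r_u,r_{u'}]=1 \text{ if } (u,u')=0\,\big\rangle
\]
acts on $V$ by the reflections $r_u(v)=v-2(v,u)u$. Let
\[
C(\Phi)=\{v\in V: (v,u)<0\text{ for all }u\in\Phi\}.
\]
The next lemma is a special case of a classical theorem of Tits and Vinberg
\cite{Bo,Vi}. We prove it by the ``numbers game'' \cite[Chapter 4]{BB}.

\begin{lem}\label{tits}
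If $v\in C(\Phi)$ and $w\in W(\Phi)\setminus\{1\}$, then $w(v)\notin C(\Phi)$. In
particular, $W(\Phi)$ acts faithfully when $C(\Phi)\ne\emptyset$.
\end{lem}

\begin{proof}
Write $w=r_{u_k}\cdots r_{u_1}$ with $k$ minimal, and put
$c_j(u)=-(r_{u_j}\cdots r_{u_1}(v),u)$. Then $c_0(u)>0$ for all $u\in\Phi$, and
the $j$-th step changes these numbers as follows:
\[
c_j(u_j)=-c_{j-1}(u_j),\qquad
c_j(u)=c_{j-1}(u)+2\,|(u,u_j)|\,c_{j-1}(u_j)\quad(u\ne u_j).
\]
Call this step \emph{good} if $c_{j-1}(u_j)>0$. By the formulas, a good step
decreases no number $c(u)$ with $u\ne u_j$, and no sum $c(u)+c(u')$ with
$(u,u')\le-1$.

We show by induction that every step is good. Assume this for the steps before
the $j$-th, and let $u=u_j$. If $u$ is not among $u_1,\dots,u_{j-1}$, then
$c_{j-1}(u)\ge c_0(u)>0$. Otherwise there is an index $i<j$, after the last of
these occurrences of $u$, with $(u_i,u)\le-1$; if there were none, two letters
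$r_u$ would cancel. Since $c_i(u)+c_i(u_i)>0$ and $c_i(u_i)<0$, we get
$c_{j-1}(u)\ge c_i(u)>0$.

In particular the last step is good. Thus $c_k(u_k)<0$, and
$w(v)\notin C(\Phi)$.
\end{proof}

\subsection{A finitely generated kernel}

We consider the following condition on a rational quadratic space $U$ of
signature $(3,1)$.

\begin{itemize}
\item[$(*)$] There are a group $L$ of isometries of $U$ preserving a
$\Z$--lattice and the future cone, a homomorphism $\varphi\colon L\to\Z$ with
finitely generated kernel, and linearly independent isotropic vectors
$p_1,p_2\in U$, such that each $p_i$ is fixed by some element of
$L\setminus\ker\varphi$.
\end{itemize}

\begin{lem}\label{kernel}
The space $(\Q^4,q_3)$ satisfies $(*)$.
\end{lem}

\begin{proof}
Let $e_0,\dots,e_3$ be the standard basis, and let the index $i$ run cyclically
through $1,2,3$. Consider the six unit vectors
\[
\alpha_i=-e_i,\qquad \beta_i=e_0+e_i+e_{i+1}.
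\]
The only nonzero products of two of them are
$(\alpha_i,\beta_i)=(\alpha_{i+1},\beta_i)=-1$, and each of them has product $-1$
with $3e_0+e_1+e_2+e_3$. By Lemma \ref{tits}, the reflections $a_i$ in $\alpha_i$
and $b_i$ in $\beta_i$ generate a subgroup of $O(q_3,\Z)$ with defining relations
\[
a_i^2=b_i^2=[a_i,a_{i+1}]=[b_i,b_{i+1}]=[a_i,b_{i+1}]=1 .
\]
Put $x_i=a_ib_i$ and $L=\langle x_1,x_2,x_3\rangle$. The isotropic vector
$p_i=\alpha_i+\beta_i=e_0+e_{i+1}$ is orthogonal to $\alpha_i$ and $\beta_i$, so
$x_i$ fixes it.

Let $a_i$ and $b_i$ act on $\Z^3$ by changing only the $i$-th coordinate $m$, to
$1-m$ and to $-m$ respectively. This respects the relations, and $x_i$ acts as
the unit translation along the $i$-th axis. Adding up the coordinates of a
translation, we obtain a homomorphism $\varphi\colon L\to\Z$ with
$\varphi(x_i)=1$.

It remains to show that $\ker\varphi$ equals the group $H$ generated by the six
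elements
\[
y_i=x_i^{-1}x_{i+1},\qquad z_i=x_ix_{i+1}^{-1}.
\]
The relations show that $x_i$ commutes with $a_{i-1}$ and $b_{i+1}$, and so
\[
y_iz_i=x_i^{-1}\,(x_{i+1}x_ix_{i+1}^{-1})=x_i^{-1}\,(a_{i+1}x_ia_{i+1})
=(b_ia_{i+1})^2 .
\]
Hence $y_iz_i$ commutes with $x_{i+2}$.

By the definition of $H$, the cosets $x_iH$ and $Hx_i$ do not depend on $i$.
Therefore neither do the groups $H_+=x_iHx_i^{-1}$ and $H_-=x_i^{-1}Hx_i$. Both
of them contain $y_iz_i$, because this element of $H$ commutes with $x_{i+2}$.
Moreover,
\[
z_i=x_iy_i^{-1}x_i^{-1}\in H_+,\qquad y_i=x_i^{-1}z_i^{-1}x_i\in H_- .
\]
So each of $H_+$, $H_-$ contains all the $y_i$ and $z_i$, and hence contains $H$.
It follows that $H$ is normal in $L$. Since $H\subset\ker\varphi$, the group
$L/H$ is generated by the image of $x_1$, and $\varphi(x_1)=1$, we conclude that
$H=\ker\varphi$.
\end{proof}

\begin{rem}
The lemma is an algebraic substitute for the fibration of the complement of the
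Borromean rings used in \cite{KPV}. The six vectors are the normals of the
right-angled bipyramid \cite{PV}. The pairing of $a_i$ with $b_i$ is the
$3$--coloring of its faces to which Italiano, Martelli and Migliorini \cite{IMM}
apply the method of Jankiewicz, Norin and Wise \cite{JNW}.
\end{rem}

\subsection{A construction of noncoherent groups}

A group of isometries which permutes a right-angled set $\Phi$ acts on $W(\Phi)$
by permuting the generators. The following is a special case of a result of
Kropholler and Martino \cite[Theorem 2.4]{KM}, which builds on work of Cornulier
\cite{Co}.

\begin{lem}\label{wreath}
Let $N$ be a finitely generated group of isometries permuting a right-angled set
$\Phi$. Suppose that $N$ has finitely many orbits on $\Phi$, but infinitely many
on the set of orthogonal pairs $\{u,u'\}\subset\Phi$. Then $W(\Phi)\rtimes N$ is
finitely generated and not finitely presented.
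\end{lem}

\begin{proof}
Let $F=\langle r_u\ (u\in\Phi)\mid r_u^2=1\rangle$. The group $F\rtimes N$ is
finitely generated, and $W(\Phi)\rtimes N$ is its quotient by the normal closure
$Q$ of the commutators $[r_u,r_{u'}]$ of orthogonal pairs. If the quotient were
finitely presented, then finitely many of these commutators would normally
generate $Q$ in $F\rtimes N$. The commutators of finitely many $N$--orbits of
orthogonal pairs would then normally generate $Q$ in $F$.

Take an orthogonal pair $\{u,u'\}$ outside these orbits, and map $F$ onto
$\langle r_u\rangle*\langle r_{u'}\rangle\cong\Z/2*\Z/2$ by killing all other
generators. This kills the commutator of every other pair, and therefore kills
$Q$. But it does not kill $[r_u,r_{u'}]\in Q$, a contradiction.
\end{proof}

\section{Construction of noncoherent arithmetic lattices}\label{main}

\begin{prop}\label{criterion}
Let $f$ be a form of signature $(n,1)$ on $V=\Q^{n+1}$, where $n\ge4$. If some
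subspace $U\subset V$ of signature $(3,1)$ satisfies $(*)$, then $O(f,\Z)$ is
noncoherent.
\end{prop}

\begin{proof}
Take $L,\varphi,p_1,p_2$ from $(*)$, and let $L$ act trivially on $U^\perp$. Then
$L$ preserves a $\Z$--lattice in $V$. The space $U^\perp$ is nonzero and positive
definite; pick a nonzero vector $e$ in it. Multiplying $f$ by a positive rational
number affects neither $O(f,\Z)$ nor $(*)$, so we may assume that $(e,e)=1$.
After rescaling $p_1$ and $p_2$, we may also assume that they are future vectors
with $(p_1,p_2)=-1$.

Let $M$ be the $\Z$--lattice generated by $p_1,p_2,e$ and $d\,\Z^{n+1}$, where
the integer $d>0$ is so divisible that $(M,M)\subset\Z$. Condition $(*)$ passes
to subgroups of finite index in $L$. So by Section \ref{ar} we may assume that
$L$ preserves $M$. Put $N=\ker\varphi$. Taking suitable powers of the elements
provided by $(*)$, we find $s,t\in L$ with
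\[
s(p_1)=p_1,\qquad t(p_2)=p_2,\qquad \varphi(s)=\varphi(t)\ne0 .
\]
Define
\[
u_1=p_1+e,\qquad u_2=p_2+e,\qquad \Phi=Nu_1\cup Nu_2,\qquad v=p_1+p_2 .
\]
Note that $(u_1,u_2)=0$, and that $v$ is a future vector with $(v,v)=-2$.

\medskip
\noindent\textbf{(1) The set $\Phi$ is right-angled.}
The vectors $p_1,p_2$ are primitive in $M$, because $(p_1,p_2)=-1$. So every
element of $\Phi$ is a unit vector $p+e$, where $p\in U$ is a primitive isotropic
future vector of $M$. Two different such vectors $p,p'$ are not proportional.
Hence $(p,p')$ is a negative integer, and $(p+e,p'+e)=(p,p')+1$ is a nonpositive
integer.

\medskip
\noindent\textbf{(2) The group $K=W(\Phi)\rtimes N$ acts faithfully on $V$,
preserving $f$ and $M$.}
The actions of the two factors combine to an action of $K$, since conjugation by
$g\in N$ takes the reflection in $u$ to the reflection in $g(u)$. These
reflections preserve $M$, since $\Phi\subset M$ and $(M,M)\subset\Z$. For
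$g\in N$ and $p+e\in\Phi$ we have $(g(v),p+e)=(g(v),p)<0$. Thus
$Nv\subset C(\Phi)$. If $wg$ acts trivially, with $w\in W(\Phi)$ and $g\in N$,
then $w$ sends $g(v)\in C(\Phi)$ to $v\in C(\Phi)$. By Lemma \ref{tits} we get
$w=1$, and then $g=1$.

\medskip
\noindent\textbf{(3) There are infinitely many $N$--orbits of orthogonal pairs in
$\Phi$.}
For $k\in\Z$ we have $s^kt^{-k}\in N$. Therefore
\[
s^k\{u_1,u_2\}=\{u_1,\ s^kt^{-k}(u_2)\}
\]
is an orthogonal pair in $\Phi$. Suppose that $g\in N$ sends $s^k\{u_1,u_2\}$ to
$s^l\{u_1,u_2\}$. Then $h=s^{-l}gs^k$ fixes $u_1+u_2-2e=v$. As $h$ preserves $M$
and $v^\perp$ is positive definite, $h$ has finite order. Hence
$0=\varphi(h)=(k-l)\varphi(s)$, and $k=l$.

\medskip
By (1), (3) and Lemma \ref{wreath}, the group $K$ is finitely generated and not
finitely presented. By (2) and Section \ref{ar}, the group $O(f,\Z)$ is
noncoherent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
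By hypothesis, $(\Q^{n+1},f)$ has a subspace isometric to $(\Q^4,q_3)$. This
subspace satisfies $(*)$ by Lemma \ref{kernel}, so Proposition \ref{criterion}
applies.
\end{proof}

\section{Noncoherence and virtual fibrations}\label{fib}

This section is not needed for Theorem \ref{A}. It relies on the following
theorem of Agol \cite{Ag}, the virtual fibration of the Bianchi groups.

\medskip
\noindent\emph{If $g$ is an isotropic rational form of signature $(3,1)$, then
$O(g,\Z)$ has a torsion-free subgroup $L$ of finite index, preserving $\HH^3$,
such that $\HH^3/L$ fibers over the circle.}

\begin{proof}[Proof of Theorem \ref{B}]
A nonuniform arithmetic lattice in $\Isom(\HH^n)$ is, up to conjugation,
commensurable with $O(f,\Z)$ for an isotropic rational form $f$ of signature
$(n,1)$; see \cite{VS}. Choose linearly independent rational isotropic vectors
$p_1,p_2$, and a rational subspace $U$ of signature $(3,1)$ containing them.
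Agol's theorem for $g=f|_U$ gives a group $L$ and a homomorphism
$\varphi\colon L\to\Z$ whose kernel is the fundamental group of a punctured
surface of finite type. This kernel is finitely generated and free. Each $p_i$
represents a cusp of $L$, so its stabilizer in $L$ contains $\Z^2$ and cannot lie
in $\ker\varphi$. Thus $U$ satisfies $(*)$, and Proposition \ref{criterion}
completes the proof.
\end{proof}

\begin{rem}
For $n\ge6$ every rational form of signature $(n,1)$ represents $q_3$
\cite[Section 2.2]{KPV}. In these dimensions Theorem \ref{B} therefore follows
from Theorem \ref{A}, as in \cite{KPV}, and Agol's theorem is not required.
\end{rem}

\end{document}
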